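# The Tractability Frontier of Unary and Guarded Negation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which classes of guarded negation fixpoint logic (GNFP) formulas have fixed-parameter tractable model checking. Under the Exponential Time Hypothesis, they are exactly the classes whose formulas are equivalent, on finite structures, to formulas of bounded submodular width. For recursively enumerable classes of bounded arity, the criterion is bounded tree-width up to equivalence, and the assumption FPT ≠ W[1] suffices. This extends the theorems of Grohe and Marx from conjunctive queries to a logic with nested negation and alternating fixpoints. The result is new already for unary negation first-order logic on graphs.

Both criteria are effective: it is decidable whether a formula has an equivalent of a given width, and such an equivalent is computable. We also show, without complexity assumptions, that equivalent tree-width determines the number of variables a formula needs in infinitary counting logic, up to its arity. Finally, we classify the tractable classes of UCPDL⁺ formulas whose conjunctive programs use iteration only inside tests.

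## 1. Introduction

The complexity of evaluating conjunctive queries (CQs) is well understood. Grohe [Gro07] proved that a recursively enumerable class of CQs of bounded arity is tractable exactly when its members are equivalent to CQs of bounded tree-width, unless FPT = W[1]. For unbounded arity, Marx [Mar13] identified submodular width as the criterion for classes of hypergraphs, under the Exponential Time Hypothesis (ETH). Chen et al. [CGLP20] transferred his theorem to classes of queries.

Several decidable logics extend CQs with negation and recursion. They include the unary negation logics UNFO and UNFP [SC13], the guarded negation logics GNFO and GNFP [BCS15], and the dynamic logic UCPDL⁺ of Figueira and Figueira [FF26]. The last of these works stratifies formulas by tree-width. It shows that the fragment built from a class of graphs is tractable exactly when the graphs have bounded tree-width [FF26, §9]. That lower bound applies because the fragment contains every CQ of the permitted shapes. It gives no information about a freely chosen family of formulas. We therefore ask:

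> *Which classes of formulas with negation and recursion can be evaluated efficiently?*

Negation creates two difficulties. Let $\kappa_n(x_1)=\exists x_2\dots x_n\bigwedge_{i\ne j}E(x_i,x_j)$, with $n\ge2$. First, a hard subformula can become harmless. The sentence

$$\neg\exists x\,\big(\exists y\,E(x,y)\wedge\neg E(x,x)\big)\ \wedge\ \exists x\,\kappa_n(x)$$

keeps its meaning when $\kappa_n(x)$ is replaced by $E(x,x)$.

Second, the known reductions fail. They hide a solution among many elements that belong to no solution. A sentence such as $\forall x\,\kappa_n(x)$ detects those elements, and is false whether or not the solution exists. With nesting and fixpoints, the effect of these elements can spread through the whole structure.

We overcome both difficulties for all of GNFP. A *query* is a GNFP formula with at most one free variable. Its *semantic width* is at most $k$ if it is equivalent, on finite structures, to a query of width at most $k$ (Section 3). For a class $\Phi$ of queries, $\mathrm{MC}(\Phi)$ is the model checking problem for formulas promised to lie in $\Phi$, parameterized by the formula.

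**Theorem 1.1.** *Assume ETH. For every class $\Phi$ of queries, $\mathrm{MC}(\Phi)$ is fixed-parameter tractable if and only if $\Phi$ has bounded semantic submodular width. More precisely, there are constants $\gamma>0$ and $k_0$ such that, for all integers $k\ge k_0$:*

1. *queries $\varphi$ of semantic submodular width at most $k$ can be evaluated on a structure $A$ in time $f(\varphi)\,\|A\|^{O(k)}$, with $f$ computable;*
2. *no query of semantic submodular width greater than $k$ can be evaluated in time $O(\|A\|^{\gamma k^{1/4}})$.*

**Theorem 1.2.** *Assume FPT ≠ W[1]. For a recursively enumerable class $\Phi$ of queries of bounded arity, the following are equivalent:*

1. *$\mathrm{MC}(\Phi)$ is fixed-parameter tractable;*
2. *$\Phi$ has bounded semantic tree-width;*
3. *for some $k$, every query in $\Phi$ is equivalent on finite structures to a formula of the $k$-variable infinitary counting logic $C^k_{\infty\omega}$.*

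### 1.1. Related Work

Classifications up to equivalence are known for existential positive formulas [Che14, CGLP20] and for queries mediated by guarded existential rules [BDF+20, Fei22]. A partial one is known for conjunctive regular path queries [FM25]. All these queries are preserved under homomorphisms. Recent work on submodular width, such as [AC26, Lan26], also concerns CQs.

Romero [Rom18] classifies well-designed SPARQL queries, which have a restricted form of non-monotonicity. Chen [Che17] treats first-order logic with negation, but only for classes closed under syntactic operations that include replacing relation symbols. We know of no earlier classification of arbitrary classes in a logic that contains the CQs and is closed under negation.

Our approximations follow the treeifications of Bárány, Gottlob and Otto [BGO14] and the CQ approximations of Barceló, Libkin and Romero [BLR14]. Benedikt, Bourhis and Vanden Boom [BBV19] decide definability in bounded-width GNFP over arbitrary structures. Model checking requires the finite version, since GNFP lacks the finite model property. Our lower bounds use the finite model property of GNFO [BCS15] and Marx's theorem on flows in hypergraphs [Mar13].

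### 1.2. Contributions

**Approximation.** Every query has a computable approximation of a prescribed width. The query has that semantic width exactly when it is equivalent to its approximation (Theorem 5.2). The approximation remains in UNFO, UNFP or GNFO if the query belongs there.

**Hardness.** If a query differs from its approximation, then its value can be changed by removing one wide pattern from a suitable structure (Lemma 6.2). We build structures in which this pattern occurs *wherever it can* if a given constraint problem is satisfiable, and *nowhere* otherwise (Theorem 6.5). For unbounded arity, we keep these structures small using a variant of Marx's embedding that can avoid any one hyperedge (Lemma 7.2).

**Number of variables.** A query of arity $\rho$ that is definable in $C^k_{\infty\omega}$ has semantic tree-width less than $k+\rho$ (Theorem 7.3).

**Dynamic logic.** For UCPDL⁺ formulas whose conjunctive programs use iteration only inside tests, the hierarchy of [FF26] accounts for all tractable classes (Corollary 8.1). We do not classify the whole of UCPDL⁺.

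### 1.3. Organization

Sections 2 and 3 introduce the widths and the logic. Section 4 gives a criterion for two structures to satisfy the same queries, and Section 5 uses it to construct approximations. Section 6 contains the main reduction, from which Section 7 derives the lower bounds. Section 8 treats UCPDL⁺, and Section 9 concludes.

## 2. Preliminaries

Structures are relational, nonempty and finite, unless stated otherwise. They are given by listing their tuples, and $\|A\|$ is the size of this listing. *Equivalence* always means equivalence on finite structures. A set of elements is *guarded* if it has at most one element, or if all its elements occur in one tuple of a relation. A tuple is guarded if its set of entries is.

A *complex* $H$ consists of a set $V(H)$ of vertices and a family of finite subsets, called *faces*. The family is closed under subsets and contains every set of at most one vertex. The guarded sets of a structure $A$ form a complex $\Delta(A)$. We use the following notions.

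- The *graph* of $H$ has the two-element faces as edges. Paths, cliques, connectivity, tree decompositions and tree-width refer to this graph.
- $H$ is a *simplex* if $V(H)$ is a face.
- The subcomplex *induced* on $X$ keeps the faces contained in $X$. We write $H-X$ for the subcomplex induced on $V(H)\setminus X$.
- *Contracting* an edge identifies its two ends.
- *Gluing* two complexes identifies a face of one, possibly empty, with a face of the other. This creates no new face inside either complex.

The *submodular width* of a finite complex $H$ is

$$\mathrm{subw}(H)=\max_b\ \min_{\mathcal T}\ \max_{X\text{ bag of }\mathcal T} b(X).$$

Here $\mathcal T$ ranges over the tree decompositions of $H$. The function $b$ ranges over the monotone submodular functions on $V(H)$ with $b(\emptyset)=0$ and $b(e)\le1$ for all faces $e$. This width is computable by linear programming, and it is at most $\mathrm{tw}(H)+1$. Let $\mathrm{TW}_k$ and $\mathrm{SW}_k$ be the classes of finite complexes of tree-width and submodular width at most $k$.

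A class of finite complexes is *$\rho$-admissible* if it contains all simplices with at most $\rho$ vertices and is closed under isomorphism, induced subcomplexes, contraction and gluing.

**Lemma 2.1.** *$\mathrm{TW}_k$ is $\rho$-admissible for $k\ge\rho-1$, and $\mathrm{SW}_k$ is $\rho$-admissible for $k\ge1$.*

*Proof.* This is standard for tree-width. For submodular width, simplices have width at most 1. Let $b$ be a function on the complex that results from one of the operations.

For the subcomplex induced on $Y$, decompose the original complex for the function $X\mapsto b(X\cap Y)$, and intersect the bags with $Y$.

For a contraction with quotient map $q$, use the function $X\mapsto b(q(X))$ and apply $q$ to the bags. The result is a tree decomposition because the identified vertices share a bag.

For a gluing, decompose both parts for the restrictions of $b$, and link two bags that contain the common face. ∎

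A *binary CSP on a graph* has a finite domain for each vertex and a relation of *compatible* pairs of values for each edge. A solution picks a value at each vertex so that adjacent values are compatible.

ETH states that, for some $\delta>0$, 3-SAT on $n$ variables cannot be solved in time $O(2^{\delta n})$. By sparsification [IPZ01] and the reductions of [GJS76], it implies the same statement for 3-colouring of $n$-vertex graphs of maximum degree 4.

## 3. Guarded Negation and its Widths

GNFO extends existential positive logic by formulas $\alpha\wedge\neg\psi$, where $\alpha$ is an atom, possibly an equality, that contains the free variables of $\psi$. GNFP adds least fixpoints. These have no first-order parameters and range over sets of guarded tuples. Fixpoint variables cannot serve as guards. In UNFO and UNFP, negated formulas have at most one free variable and fixpoint variables are unary.

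We use the following normal form:

$$\psi(\bar x)::=X(\bar x)\ \mid\ \neg\psi(\bar x)\ \mid\ \psi(\bar x)\vee\psi(\bar x)\ \mid\ [\mu X.\psi](\bar x)\ \mid\ \exists\bar y\,\Big(\bigwedge_i\alpha_i\wedge\bigwedge_j\psi_j(\bar z_j)\Big).$$

Fixpoint variables occur positively in their scope. A formula of the last kind is a *block*. Its $\alpha_i$ are relational atoms or equalities. The *complex of the block* has the variables $\bar x\bar y$ as vertices, and is generated by the set $\bar x$ and the variable sets of the $\alpha_i$. We require the variables of each $\bar z_j$ to form a face of this complex.

A formula denotes a set $[\![\psi]\!]_A$ of *guarded* tuples, and negation is complement among guarded tuples. The condition on the $\bar z_j$ ensures that subformulas are only consulted at guarded tuples.

Every GNFP formula with at most one free variable can be put in this form, by guarding the occurrences of fixpoints and distributing disjunctions (compare [BCS15, BBV19]). Conversely, spelling out guardedness restores the usual syntax. Both translations are computable and preserve the four logics above.

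From now on, a *query* is a formula in normal form with at most one free variable and no free fixpoint variable. Its *arity* is the maximum of 2, the arities of its relation symbols, and the numbers of free variables of its subformulas.

A formula *is in* a class $\mathcal W$ of complexes if the complexes of all its blocks are. It has tree-width, or submodular width, at most $k$ if it is in $\mathrm{TW}_k$, or $\mathrm{SW}_k$. A query has *semantic* width at most $k$ if some equivalent query has width at most $k$. We may take the equivalent query over the same signature, by interpreting all other symbols as empty.

**Proposition 3.1.** *For $k\ge1$, queries $\varphi$ in $\mathrm{SW}_k$ can be evaluated in time $f(\varphi)\,\|A\|^{O(k)}$, with $f$ computable.*

*Proof.* There are at most $f(\varphi)\|A\|$ guarded tuples of the relevant lengths. Suppose the values of the immediate subformulas of a block are given. Testing the block at one tuple is then a constraint problem on its complex, with relations of size at most $f(\varphi)\|A\|$. Marx's algorithm solves it in time $f(\varphi)\|A\|^{O(k)}$ [Mar13, §4].

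Push negations inward, dualizing blocks and fixpoints. In the standard way [AN01], $\varphi$ becomes a $d$-fold nested fixpoint of a monotone function on $\{0,1\}^N$, where $d\le f(\varphi)$ and $N\le f(\varphi)\|A\|$. One application of this function evaluates each block at each guarded tuple.

If $d\le\log N$, such a fixpoint can be computed with polynomially many applications and polynomial overhead [HS21, ANP21]. Otherwise $N<2^d$, and naive iteration needs a number of applications bounded in terms of $\varphi$. ∎

## 4. Indistinguishability

Fix a query $\varphi$ of arity $\rho$. Fix also an integer $w\ge\rho$ that bounds the number of variables in each of its blocks.

### 4.1. Patterns and Profiles

Let $A$ be a structure. An *$A$-complex* is a complex $K$ with a map $p\colon V(K)\to A$ that sends every face injectively onto a guarded set. A *morphism* of $A$-complexes commutes with $p$ and sends faces to faces. We write $P\to K$ if one exists. Two faces are *aligned* if they have the same image under $p$.

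A *pattern* is an $A$-complex with at most $w$ vertices. There are finitely many up to isomorphism. A *profile* is a set of patterns that includes all those which are simplices.

**Definition 4.1.** A finite $A$-complex $K$ *realizes* a profile $\mathcal S$ if:

- **(R1)** every pattern $P$ with $P\to K$ belongs to $\mathcal S$;
- **(R2)** for every $P\in\mathcal S$ and all aligned faces $s$ of $P$ and $b$ of $K$, some morphism $P\to K$ sends $s$ onto $b$.

Taking empty faces in (R2) shows that $\mathcal S$ consists exactly of the patterns that map to $K$. For example, $\Delta(A)$ realizes the *full* profile, which contains all patterns.

We regard such a $K$ as a structure: $R(\bar b)$ holds if the entries of $\bar b$ form a face and $R(p(\bar b))$ holds in $A$. Its guarded sets are then exactly its faces. Indeed, (R2) applied to simplices extends every face with at least two vertices to a tuple of some relation. It also shows that $p$ is surjective.

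For a profile $\mathcal S$, define $[\![\psi]\!]_{A,\mathcal S}$ like $[\![\psi]\!]_A$, except at blocks. A block holds at $\bar a$ if there are a pattern $P\in\mathcal S$ and a map $g$ from the variables of the block to $V(P)$ such that:

- $g$ sends faces to faces;
- $p\circ g$ sends $\bar x$ to $\bar a$ and satisfies the atoms $\alpha_i$ in $A$;
- $p\circ g$ sends each $\bar z_j$ into $[\![\psi_j]\!]_{A,\mathcal S}$.

The full profile gives the ordinary semantics.

**Lemma 4.2.** *Let $K$ realize $\mathcal S$, and let $\psi$ be a subformula of $\varphi$. For every guarded tuple $\bar b$ of $K$,*

$$\bar b\in[\![\psi]\!]_K\iff p(\bar b)\in[\![\psi]\!]_{A,\mathcal S},$$

*where free fixpoint variables are interpreted in $K$ by the preimages of their values in $A$.*

*Proof.* We use induction on $\psi$. Variables and Boolean operations are immediate. For a fixpoint, the induction hypothesis shows that each stage in $K$ is the preimage of the same stage in $A$.

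Suppose a block holds at $\bar b$ in $K$. The subcomplex induced on the image of a satisfying assignment belongs to $\mathcal S$ by (R1). By induction, it witnesses the block at $p(\bar b)$.

Conversely, let $P$ and $g$ witness the block at $p(\bar b)$. The face formed by $g(\bar x)$ is aligned with the face formed by $\bar b$. Hence (R2) gives a morphism $h\colon P\to K$ with $h(g(\bar x))=\bar b$. The assignment $h\circ g$ satisfies the relational atoms by the definition of the structure $K$. It satisfies the equalities because $p$ is injective on faces, and it satisfies the $\psi_j$ by induction. ∎

### 4.2. Finite Realizations

A *labelled* $A$-complex carries a label from a fixed finite set on each vertex. The *colour* of a vertex $x$ is the pair consisting of $p(x)$ and its label. A *rule* is a labelled pattern $P$ with a distinguished face $s$. A labelled complex *obeys* the rule if each of its faces with the same colours as $s$ is the image of $s$ under a label-preserving morphism from $P$.

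**Lemma 4.3.** *Let $T$ be a nonempty, possibly infinite, labelled $A$-complex that obeys a set of rules. Some finite labelled $A$-complex $K$ obeys the same rules, and every labelled pattern with a label-preserving morphism to $K$ has one to $T$.*

*Proof.* For each nonempty set $\Gamma$ of colours that a face can have, take a relation $F_\Gamma$ with positions indexed by $\Gamma$. It is intended to list the faces coloured by $\Gamma$. Consider the following statements:

1. the unary relations partition the domain;
2. the subtuples of each tuple in $F_\Gamma$ belong to the corresponding relations;
3. each rule is obeyed;
4. each labelled pattern that does not map to $T$ is omitted.

There are finitely many of them. Each is an existential positive sentence, the negation of one, or a sentence $\neg\exists\bar x\,(\alpha(\bar x)\wedge\neg\theta(\bar x))$ with $\alpha$ an atom and $\theta$ existential positive. Their conjunction is thus a GNFO sentence, and it holds in $T$. Every satisfiable GNFO sentence has a finite model [BCS15], and such a model describes $K$. ∎

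The *free complex* $T(\mathcal S)$ of a profile $\mathcal S$ is built from the empty complex in infinitely many rounds. In each round, consider every existing face $b$, every $P\in\mathcal S$, and every face $s$ of $P$ aligned with $b$. For each such choice, glue on a fresh copy of $P$ by identifying $s$ with $b$.

We call $\mathcal S$ *closed* if every pattern that maps to $T(\mathcal S)$ belongs to $\mathcal S$. Lemma 4.3, with a single label, gives:

**Corollary 4.4.** *Every closed profile is realized by a finite complex.*

## 5. Approximations

Let $\mathcal W$ be $\rho$-admissible. Call a pattern *thin* if it has a morphism to an $A$-complex that belongs to $\mathcal W$. Let $\mathcal L$ be the profile of thin patterns.

A pattern that maps to a thin pattern is thin. Moreover, if two $A$-complexes map to members of $\mathcal W$, so does their gluing along aligned faces: glue the two targets along the images of these faces. It follows that $\mathcal L$ is closed.

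We now define a query $\varphi^{\mathcal W}$ by replacing blocks from the inside out. Given a block $\beta(\bar x)$, choose $H\in\mathcal W$ and a surjection $g$ from the variables of $\beta$ onto $V(H)$ that sends faces to faces. Form a new block as follows.

1. Apply $g$ to the conjuncts of $\beta$.
2. For each face $s$ of $H$ with at least two vertices, add a relational atom over the signature of $\varphi$. It has the vertices of $s$ at distinct positions and fresh variables elsewhere.
3. Rename each $g(x_i)$ to $x_i$. If $g$ merges several free variables, use the first of them and add equalities for the others.
4. Quantify all remaining variables.

Replace $\beta$ by the disjunction of the finitely many blocks obtained in this way.

The complex of a new block arises from $H$ by gluing on simplices with at most $\rho$ vertices. Hence $\varphi^{\mathcal W}$ is in $\mathcal W$. It is computable from $\varphi$ when $\mathcal W$ is decidable. It belongs to UNFO, UNFP or GNFO whenever $\varphi$ does.

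**Lemma 5.1.** *We have $[\![\varphi^{\mathcal W}]\!]_A=[\![\varphi]\!]_{A,\mathcal L}$. If $\varphi$ is in $\mathcal W$, then $[\![\varphi]\!]_{A,\mathcal L}=[\![\varphi]\!]_A$.*

*Proof.* Let $H\in\mathcal W$ have at most $w$ vertices, and let $\nu\colon V(H)\to A$ send faces to guarded sets. Repeatedly contract edges on which $\nu$ is constant. The result is an $A$-complex in $\mathcal W$, so $\nu$ factors through a thin pattern.

Both statements follow by induction on subformulas, and only blocks need an argument. By the observation above, a satisfying assignment of a new block yields a thin witness for the original block.

Conversely, take a thin witness. Map it to an $A$-complex in $\mathcal W$, and let $H$ be the subcomplex induced on the image of the variables. Each face of $H$ with at least two vertices maps injectively into a tuple of some relation of $A$. These tuples provide a choice of atoms in step 2 for which the new block is satisfied.

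For the second statement, apply the observation to the complex of the block itself. ∎

**Theorem 5.2.** *A query $\varphi$ is equivalent to some query in $\mathcal W$ if and only if it is equivalent to $\varphi^{\mathcal W}$. In particular, it is decidable whether $\varphi$ has semantic submodular width at most a given integer $k\ge1$, or semantic tree-width at most a given $k\ge\rho-1$.*

*Proof.* Let $\psi$ be in $\mathcal W$ and equivalent to $\varphi$. Take $w$ large enough for both queries. Given $A$ and $\bar a$, let $K$ realize $\mathcal L$, and let $p(\bar b)=\bar a$. Lemmas 4.2 and 5.1 give

$$A\models\varphi^{\mathcal W}(\bar a)\iff K\models\varphi(\bar b)\iff K\models\psi(\bar b)\iff A\models\psi(\bar a).$$

Thus $\varphi^{\mathcal W}$ is equivalent to $\varphi$. The converse is immediate. Equivalence is decidable because finite satisfiability of GNFP is [BB12, BCS15]. ∎

Theorem 1.1(1) follows: compute $\varphi^{\mathrm{SW}_k}$ and apply Proposition 3.1.

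## 6. From Inequivalence to Constraint Satisfaction

Throughout this section, $\mathcal W$ is $\rho$-admissible and $\varphi$ is not equivalent to $\varphi^{\mathcal W}$.

### 6.1. A Critical Subcomplex

A complex $C$ is *irreducible* if it is not a simplex and $C-c$ is connected for every face $c$, including the empty face.

Let $B$ be a structure, and let $C$ be an irreducible induced subcomplex of $\Delta(B)$ with at most $w$ vertices. The inclusion map makes $C$ a pattern over $B$. For a profile $\mathcal U$ over $B$, put

$$\mathcal U_{-C}=\{P\in\mathcal U: C\not\to P\}.$$

This is a profile. A morphism from $C$ to a simplex would make $V(C)$ guarded in $B$, and then $C$ would be a simplex.

**Lemma 6.1.** *Every morphism $C\to T(\mathcal U)$ maps into one of the copies used to build $T(\mathcal U)$. Consequently, if $\mathcal U$ is closed, so is $\mathcal U_{-C}$.*

*Proof.* Perform the gluings one at a time. Consider the first moment at which the whole image of $C$ is present. At that moment, a copy of some $P$ has just been glued to the previous complex along a face $b$, and the image of $C$ contains a new vertex.

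Let $c$ be the preimage of $b$ in $C$. It is a subset of the guarded set $p(b)$, so it is a face of the induced subcomplex $C$. No edge joins a new vertex to an old vertex outside $b$. Since $C-c$ is connected, all of it maps to new vertices. Hence $C$ maps into the copy of $P$.

For the consequence, let a pattern $Q$ map to $T(\mathcal U_{-C})$. It also maps to $T(\mathcal U)$, so $Q\in\mathcal U$. If $C\to Q$, the first statement applied to $\mathcal U_{-C}$ would map $C$ to a member of $\mathcal U_{-C}$, which is impossible. ∎

**Lemma 6.2.** *There are a structure $B$, a tuple $\bar b$, a closed profile $\mathcal U$ over $B$, and an irreducible induced subcomplex $C\notin\mathcal W$ of $\Delta(B)$ with at most $w$ vertices, such that $\bar b$ belongs to exactly one of $[\![\varphi]\!]_{B,\mathcal U}$ and $[\![\varphi]\!]_{B,\mathcal U_{-C}}$.*

*Proof.* Choose $A$ and $\bar a$ on which $\varphi$ and $\varphi^{\mathcal W}$ differ. The *value* of a profile $\mathcal S$ over $A$ is the truth value of $\bar a\in[\![\varphi]\!]_{A,\mathcal S}$.

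Consider the realized profiles that contain $\mathcal L$ and have the same value as the full profile. The full profile is one of them. Let $\mathcal S$ be an inclusion-minimal one. Let $B$ realize it, and choose $\bar b$ in $B$ with $p(\bar b)=\bar a$. By Lemma 5.1, $\mathcal S\ne\mathcal L$.

Choose $Q\in\mathcal S\setminus\mathcal L$ with as few vertices as possible and, subject to that, with as many faces as possible. Since $Q$ is not thin, its complex is not in $\mathcal W$.

*Claim 1: $Q$ is irreducible.* It is not a simplex, as simplices are thin. If $Q-c$ were disconnected for some face $c$, then $Q$ would be a gluing of two smaller induced subcomplexes. Both map to $B$, so both belong to $\mathcal S$. By minimality they are thin, and then $Q$ is thin.

*Claim 2: every morphism $Q\to B$ is an isomorphism onto an induced subcomplex.* The subcomplex induced on the image belongs to $\mathcal S$. It is not thin, because $Q$ maps to it. By the choice of $Q$, it has neither fewer vertices nor more faces than $Q$.

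Let $C_1,\dots,C_m$ be the images of the morphisms $Q\to B$. We now take $B$ as the base structure. Let $\mathcal U_0$ be the full profile over $B$, and put $\mathcal U_j=(\mathcal U_{j-1})_{-C_j}$. All these profiles are closed by Lemma 6.1.

Every $B$-complex is also an $A$-complex, by composition of the maps $p$. By Claim 2, a pattern over $B$ belongs to $\mathcal U_m$ exactly when $Q$ does not map to it over $A$.

Let $K$ realize $\mathcal U_m$.

*Claim 3: as an $A$-complex, $K$ realizes $\mathcal S'=\{P\in\mathcal S:Q\not\to P\}$.* For (R1), let $P\to K$. The composite $P\to B$ shows that $P\in\mathcal S$. It also turns $P$ into a pattern over $B$ that belongs to $\mathcal U_m$, so $Q\not\to P$.

For (R2), take $P\in\mathcal S'$ and faces $s$ of $P$ and $e$ of $K$ that are aligned over $A$. By (R2) for $B$, map $P$ to $B$ so that $s$ goes onto the image of $e$. The resulting pattern over $B$ belongs to $\mathcal U_m$. By (R2) for $K$, it maps to $K$ with $s$ going onto $e$. This proves the claim.

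We have $\mathcal L\subseteq\mathcal S'\subsetneq\mathcal S$. By minimality, $\mathcal S'$ and $\mathcal S$ have different values.

The structure on $K$ is the same whether it is defined from $A$ or from $B$. Lemma 4.2, applied over both bases, therefore shows that the value of $\mathcal S'$ is the truth value of $\bar b\in[\![\varphi]\!]_{B,\mathcal U_m}$. Likewise, the value of $\mathcal S$ is the truth value of $\bar b\in[\![\varphi]\!]_B=[\![\varphi]\!]_{B,\mathcal U_0}$. So the truth value changes between $\mathcal U_{j-1}$ and $\mathcal U_j$ for some $j$. Take $\mathcal U=\mathcal U_{j-1}$ and $C=C_j$. ∎

### 6.2. Witnesses

We next build a finite complex whose labels mark the places where a constraint problem will be inserted. The labels are the faces of $C$ and an additional symbol $\bot$. A vertex $x$ may have a label $c\ne\bot$ only if $p(x)\in V(C)\setminus c$.

Given $P\in\mathcal U$ and a face $s$ of $P$, put $c=p(s)\cap V(C)$. This is a face of $C$. The *prescribed label* of a vertex $x\in V(P)\setminus s$ is

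$$\begin{cases}c&\text{if }C\to P\text{ and }p(x)\in V(C)\setminus c,\\ \bot&\text{otherwise.}\end{cases}$$

**Definition 6.3.** A *witness* for $\varphi$ consists of the following data: a structure $B$, a tuple $\bar b$, an irreducible induced subcomplex $C$ of $\Delta(B)$ with at most $w$ vertices, a profile $\mathcal U$ over $B$, and a finite labelled $B$-complex $K$. They must satisfy:

- **(W1)** $\bar b$ belongs to exactly one of $[\![\varphi]\!]_{B,\mathcal U}$ and $[\![\varphi]\!]_{B,\mathcal U_{-C}}$.
- **(W2)** Every pattern that maps to $K$, ignoring labels, belongs to $\mathcal U$.
- **(W3)** For $P\in\mathcal U$ and aligned faces $s$ of $P$ and $e$ of $K$, some morphism $P\to K$ sends $s$ onto $e$, and sends every other vertex to a vertex carrying its prescribed label.
- **(W4)** For every morphism $g\colon C\to K$, there is a face $c$ of $C$ such that $g(v)$ has label $c$ for all $v\in V(C)\setminus c$.

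Whether given data form a witness is decidable.

**Lemma 6.4.** *The query $\varphi$ has a witness with $C\notin\mathcal W$.*

*Proof.* Take $B,\bar b,\mathcal U,C$ from Lemma 6.2. While building $T=T(\mathcal U)$, give each new vertex its prescribed label. Then $T$ satisfies (W3), which amounts to a finite set of rules. It satisfies (W2) because $\mathcal U$ is closed.

To check (W4), let $g\colon C\to T$. By Lemma 6.1, $g$ maps into a copy of some $P$, glued along a face $s$. In particular, $C\to P$. Let $c=p(s)\cap V(C)$. For $v\in V(C)\setminus c$ we have $p(g(v))=v\notin p(s)$. Thus $g(v)$ was new in this copy and received the label $c$.

Apply Lemma 4.3 to obtain $K$. It obeys the rules, so (W3) holds. Conditions (W2) and (W4) only restrict which labelled patterns occur, so they pass from $T$ to $K$. ∎

### 6.3. The Reduction

Fix a witness. An *input family* consists of a binary CSP $I_c$ on the graph of $C-c$, for each face $c$ of $C$. Let $N_v\ge1$ bound the size of the domain of $v$ in all these instances. The *load* of the family is

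$$N=\max_{e\text{ face of }C}\ \prod_{v\in e}N_v.$$

**Theorem 6.5.** *From an input family one can compute a structure $M$ and a tuple $\bar m$ such that $\varphi(\bar m)$ has*

- *one fixed truth value in $M$ if all the $I_c$ are satisfiable, and*
- *the opposite truth value if none of them is.*

*The size of $M$ and the running time are $N^{O(1)}$. The exponent is absolute, and the constant factor is computable from the witness.*

*Proof.* We define $M$ as a $B$-complex. A vertex $x$ of $K$ with label $\bot$ gives one vertex $(x,*)$. A vertex $x$ with label $c\ne\bot$ gives a vertex $(x,d)$ for each value $d$ in the domain of $p(x)$ in $I_c$. Put $p(x,d)=p(x)$.

A set of these vertices is a face if both of the following hold:

1. its first components are distinct and form a face of $K$;
2. whenever it contains distinct vertices $(x,d)$ and $(x',d')$ such that $x$ and $x'$ have the same label $c\ne\bot$, the values $d$ and $d'$ are compatible in $I_c$.

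Condition 2 makes sense because $C$ is induced, so that $p(x)$ and $p(x')$ are adjacent in $C-c$. Forgetting second components is a morphism $M\to K$.

*Size.* The map $p$ sends the vertices of a face of $K$ that have labels other than $\bot$ injectively onto a face of $C$. So at most $N$ faces of $M$ lie above each face of $K$. This gives the bounds on size and time.

*If all the $I_c$ are satisfiable, $M$ realizes $\mathcal U$.* Condition (R1) follows from (W2).

For (R2), fix a solution of each $I_c$. Let $P\in\mathcal U$, let $s$ be a face of $P$, and let $\hat e$ be an aligned face of $M$, lying above the face $e$ of $K$. Take $g\colon P\to K$ from (W3), and put $c=p(s)\cap V(C)$. Lift $g$ to $M$ as follows:

- send $s$ onto $\hat e$;
- send $x\notin s$ to $(g(x),*)$ if its prescribed label is $\bot$;
- send any other $x$ to $(g(x),d)$, where $d$ is the value of $p(x)$ in the solution of $I_c$.

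No vertex of $e$ has label $c$. Indeed, such a vertex would project into $V(C)\setminus c$, whereas $p(e)\cap V(C)=c$. Now consider two vertices in a face of $P$ whose images have the same label other than $\bot$. Either both lie in $s$, or both lie outside $s$. In the first case their values are compatible because $\hat e$ is a face. In the second case they come from one solution. Hence the lift is a morphism.

*If no $I_c$ is satisfiable, $M$ realizes $\mathcal U_{-C}$.* Suppose that $C\to M$, and apply (W4) to the composite $C\to K$. For some face $c$, all vertices of $C-c$ are sent to vertices with label $c$. By condition 2, their second components solve $I_c$, a contradiction. So $C\not\to M$. Together with (W2), this gives (R1).

For (R2), note that all prescribed labels are $\bot$ when $P\in\mathcal U_{-C}$. The lift above then works without any solution.

*The tuple.* If $\bar b$ is empty, so is $\bar m$. Otherwise apply (W3) to the one-vertex pattern over $\bar b$, with empty faces. This gives a vertex $x$ with label $\bot$ above $\bar b$, and we take $\bar m=(x,*)$. Regard $M$ as a structure. Lemma 4.2 and (W1) complete the proof. ∎

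## 7. Lower Bounds

### 7.1. Arbitrary Arity

A face of $K$ may contain many different labels. Theorem 6.5 therefore needs bounds $N_v$ that work for all the instances $I_c$ at once. We obtain them by routing every instance through the same flow.

**Theorem 7.1** (Marx [Mar13, §§5–6]; see the proof of Theorem 6.1 there). *There is a constant $\eta>0$ with the following property. Every complex of sufficiently large submodular width $k$ has cliques $Y_1,\dots,Y_t$, with $t\ge\eta\sqrt k$, and a weighted family of paths such that:*

- *for each pair $i<j$, the paths assigned to that pair join $Y_i$ to $Y_j$ and have total weight $\epsilon$, where $\epsilon\ge\eta\,t^{-3/2}$;*
- *the paths meeting any one face have total weight at most $1$.*

The next lemma adapts Marx's embedding so that it survives the deletion of a face.

**Lemma 7.2.** *Fix a complex $C$ of sufficiently large submodular width $k$. From an $n$-vertex graph $G$ of maximum degree 4, one can compute an input family of load $2^{O(n/k^{1/4})}$ in which each $I_c$ is satisfiable if and only if $G$ is 3-colourable. The running time is polynomial in $n$ and this load bound. Constants in exponents are absolute, and constant factors depend on $C$.*

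*Proof.* Apply Theorem 7.1 and put $F=\epsilon t^2$. Then $F\ge\eta^{3/2}k^{1/4}$, and we may assume $F\ge64$ and $t\ge8$.

By taking shortcuts, we may assume that all paths are induced. Each of them then meets a face in at most two vertices. If $\omega(v)$ denotes the total weight of the paths through $v$, it follows that

$$\sum_{v\in e}\omega(v)\le2\qquad\text{for every face }e.\tag{1}$$

Fix a face $c$ and discard the paths that meet it. Their total weight is at most 1. Call a pair of distinct indices *good* if its remaining paths have weight at least $\epsilon/2$, and *bad* otherwise. There are at most $2/\epsilon$ bad pairs.

Call an index *safe* if it lies in at most $t/8$ bad pairs. At most $32/(\epsilon t)\le t/2$ indices are unsafe. For any two safe indices, possibly equal, at least $t-2-t/4\ge t/2$ indices form a good pair with both.

We may assume that $G$ has no isolated vertices. Distribute its vertices evenly among the safe indices, and write $i(u)$ for the index of $u$. Group the edges $uu'$ of $G$ according to $\{i(u),i(u')\}$. Within each group, distribute the edges evenly among the indices $j$ that form a good pair with both $i(u)$ and $i(u')$.

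An edge $uu'$ assigned to $j$ requests two paths: one between $Y_{i(u)}$ and $Y_j$ for $u$, and one between $Y_{i(u')}$ and $Y_j$ for $u'$. Each index carries at most $8n/t+4$ ends of edges. So each good pair receives at most $32n/t^2+O(1)$ requests, where additive constants depend on $C$.

Distribute the requests of a pair among its remaining paths in proportion to their weights. A path of weight $z$ serves at most $64zn/F+O(1)$ requests. Hence at most $64\,\omega(v)\,n/F+O(1)$ requests pass through a vertex $v$. This bound does not depend on $c$.

Let $Z_u$ be the union of the paths serving $u$. It is connected in $C-c$, since all these paths meet the clique $Y_{i(u)}$. If $uu'$ is an edge of $G$, then $Z_u$ and $Z_{u'}$ meet a common clique $Y_j$. They therefore intersect or contain adjacent vertices.

Define $I_c$ as follows. The values of $v$ are the proper 3-colourings of the subgraph of $G$ induced on $\{u:v\in Z_u\}$. Two values at adjacent vertices are compatible if they agree on their common domain and their union is proper.

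A 3-colouring of $G$ yields a solution. Conversely, a solution gives $u$ the same colour throughout the connected set $Z_u$, and it gives different colours to the ends of every edge.

Finally, we may take $N_v=3^{64\omega(v)n/F+O(1)}$. By (1), the load is at most $3^{128n/F+O(1)}$. ∎

*Proof of Theorem 1.1.* Item 1 was proved in Section 5. For item 2, let $\varphi$ have semantic submodular width greater than $k$. Then $\varphi$ is not equivalent to $\varphi^{\mathrm{SW}_k}$, so Lemma 6.4 gives a witness with $\mathrm{subw}(C)>k$. Fix that witness.

Suppose $\varphi$ can be evaluated in time $O(\|A\|^a)$, with $a\ge1$. Lemma 7.2 and Theorem 6.5 then decide 3-colourability of graphs of maximum degree 4 in time $2^{O(an/k^{1/4})}n^{O(1)}$. The constant in the first exponent is absolute. For small enough $\gamma$ and large enough $k_0$, taking $a=\gamma k^{1/4}$ contradicts ETH.

A fixed-parameter algorithm for $\Phi$ evaluates all its members with the same exponent. The dichotomy therefore follows from items 1 and 2. ∎

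### 7.2. Bounded Arity

We first prove the unconditional statement about variables. It uses the following form of the Cai–Fürer–Immerman construction [CFI92, DR07]; see also [Neu24].

Let $G$ be connected, with tree-width at least $k\ge1$. For $i\in\{0,1\}$, define a binary CSP $J^i(G)$. The values of a vertex are the sets of incident edges of even size, except at one fixed vertex, where the size has parity $i$. Adjacent values must agree on their common edge. Then $J^0(G)$ is satisfiable and $J^1(G)$ is not.

View each instance as a graph on the pairs $(v,d)$, with $(v,d)$ coloured by $v$ and compatible pairs adjacent. The cited result is that Duplicator wins the bijective $k$-pebble game on these two coloured graphs. This game characterizes equivalence in $C^k_{\infty\omega}$.

**Theorem 7.3.** *If a query of arity $\rho$ is equivalent to a formula of $C^k_{\infty\omega}$, then its semantic tree-width is less than $k+\rho$.*

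*Proof.* Otherwise Lemma 6.4, with $\mathcal W=\mathrm{TW}_{k+\rho-1}$, gives a witness with $\mathrm{tw}(C)\ge k+\rho$. Each $C-c$ is connected and has tree-width at least $k$. For $i\in\{0,1\}$, let $M^i$ be the structure that Theorem 6.5 produces from the instances $I_c=J^i(C-c)$. The query distinguishes $(M^0,\bar m)$ from $(M^1,\bar m)$.

We show that Duplicator wins the bijective $k$-pebble game on these two structures. He maintains one auxiliary game on $J^0(C-c)$ and $J^1(C-c)$ for each face $c$. A pebble on $(x,d)$, where $x$ has label $c$, counts as a pebble on $(p(x),d)$ in game $c$.

His bijection fixes the vertices $(x,*)$, and in particular $\bar m$. On a vertex $(x,d)$ with label $c$, it fixes $x$ and changes $d$ according to his current bijection in game $c$.

Equalities and relations in $M^i$ depend only on first components, and on equality and compatibility of values with the same label. All of these are preserved. So the two structures agree on $C^k_{\infty\omega}$, a contradiction. ∎

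*Proof of Theorem 1.2.* Let $\rho$ bound the arities in $\Phi$.

(2)⇒(1). Use $\mathrm{subw}\le\mathrm{tw}+1$, Theorem 5.2 and Proposition 3.1.

(2)⇒(3). Take $k\ge\rho-1$ such that each $\varphi\in\Phi$ is equivalent to $\varphi^{\mathrm{TW}_k}$. The free variables of a block lie in one bag of its tree decomposition. A block of tree-width at most $k$ can thus be written with $k+1$ variables, by reusing variables along the decomposition [DKV02]. On finite structures, fixpoints unfold into infinitary formulas without additional variables.

(3)⇒(2). This is Theorem 7.3.

(1)⇒(2). Suppose the semantic tree-width is unbounded. Let $\mathcal G$ be the class of graphs of the complexes $C$ occurring in witnesses for members of $\Phi$. It is recursively enumerable, and by Lemma 6.4 it has unbounded tree-width. Binary CSP on $\mathcal G$, parameterized by the graph, is therefore W[1]-hard [GSS01, Gro07].

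Let $I$ be an instance on a graph in $\mathcal G$, with domains of size at most $n$. Search for a query in $\Phi$ and a witness with this graph. The time needed depends only on the graph.

For a face $c$, define $I_c$ as follows. The values of $v$ are the solutions of $I$ restricted to $c\cup\{v\}$. Values at adjacent vertices $v,v'$ are compatible if they agree on $c$ and satisfy the constraint of $I$ on $vv'$.

As $C-c$ is nonempty and connected, all values in a solution of $I_c$ agree on $c$. Hence $I_c$ is satisfiable if and only if $I$ is. The load is at most $n^{\rho(\rho+1)}$. Theorem 6.5 now decides $I$ with one call to $\mathrm{MC}(\Phi)$, possibly negating the answer. So (1) would imply FPT = W[1]. ∎

## 8. Consequences for UCPDL⁺

We follow the notation of [FF26] and work on finite Kripke structures. UCPDL⁺ extends PDL with converse by the universal program $\mathsf U$ and by conjunctive programs $D[x_s,x_t]$. Here $D$ is a connected finite set of atoms $\pi(x,y)$, and all variables other than $x_s,x_t$ are existentially quantified. In $\mathrm{UCPDL}^+(\mathrm{TW}_k)$, the graph of each $D$, with the edge $x_sx_t$ added, has tree-width at most $k$.

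Call a formula *flat* if, inside its conjunctive programs, the Kleene star occurs only within tests. Conjunctive programs may themselves be iterated, as in $\langle(a\cap b)^*\circ p?\rangle$. Negation and tests may be nested freely.

**Corollary 8.1.** *Assume FPT ≠ W[1]. A recursively enumerable class of flat formulas has fixed-parameter tractable model checking if and only if, for some $k$, each of its members is equivalent to a formula of $\mathrm{UCPDL}^+(\mathrm{TW}_k)$.*

*Proof.* Each conjunctive program in a flat formula can be rewritten as a union of conjunctive programs whose atoms are atomic programs, tests, $\epsilon$ or $\mathsf U$. To do so, unfold compositions, distribute unions and merge nested conjunctive programs.

We then translate to UNFP queries of arity 2. Let $\tau(\pi,\chi)$ express that some $\pi$-successor satisfies the unary formula $\chi$. Union becomes disjunction, composition becomes nesting, and

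$$\tau(\pi^*,\chi)=\mu X.\ \chi\vee\tau(\pi,X).$$

A rewritten conjunctive program becomes one block, with the conjunct $\chi(x_t)$ added and its $\mathsf U$-atoms omitted. All other blocks have tree-width at most 1. Theorem 1.2 applies to the translated class.

Suppose the class is tractable. For some $k\ge1$, each translated query is equivalent to its $\mathrm{TW}_k$-approximation. By Lemma 5.1, approximation changes the meaning only of blocks that come from conjunctive programs. It replaces such a block by a disjunction of blocks of tree-width at most $k$. Each of these contains the approximation of $\chi$ once, and is otherwise independent of $\chi$.

This disjunction is therefore the translation of a union of conjunctive programs, once their components are connected by $\mathsf U$-atoms. Adding the edge $x_sx_t$ raises the tree-width by at most one. We obtain an equivalent formula of $\mathrm{UCPDL}^+(\mathrm{TW}_{k+1})$.

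Conversely, every formula of $\mathrm{UCPDL}^+(\mathrm{TW}_k)$ is expressible in infinitary logic with $\max(k+1,3)$ variables. Composition uses three variables, iteration is a countable disjunction, and conjunctive programs are written along their tree decompositions. Condition 3 of Theorem 1.2 then gives tractability. ∎

## 9. Conclusions

Adding guarded negation and fixpoints to conjunctive queries leaves the criteria for tractability unchanged. They remain tree-width for bounded arity and submodular width in general, both measured up to equivalence. Under the stated assumptions, one algorithm handles every tractable class: compute the approximation and evaluate it.

**Paths inside conjunctions.** Our argument relies on patterns of bounded size. A conjunctive program with iteration in its atoms can have arbitrarily large matches, so Lemma 4.2 does not apply to it.

**Open question 9.1.** Which classes of unrestricted UCPDL⁺ formulas have fixed-parameter tractable model checking?

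**Computing the width.** Theorem 5.2 gives decision procedures, which we have not optimized.

**Open question 9.2.** What is the exact complexity of deciding whether a query has semantic tree-width, or semantic submodular width, at most $k$?
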